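\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Khr}{\widetilde{\mathrm{Kh}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\CFK}{\mathrm{CFK}}
\newcommand{\Hs}{\mathrm{H}_*}
\newcommand{\xra}{\xrightarrow}
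\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Cone}{Cone}

\title{$(1,1)$-knots and thin branch sets in Khovanov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Watson conjectured that a non-trivial strongly invertible knot has an L-space surgery exactly when its Khovanov-theoretic invariant $\varkappa$ is thin. This is false in general. We prove it for every $(1,1)$-knot, equipped with the strong inversion determined by a genus one Heegaard diagram. In particular, a $(1,1)$-knot has an L-space surgery if and only if one of its surgeries is the branched double cover of a Khovanov thin link. The proof rests on a formula that reads the number and the $\delta$-gradings of the components of the Khovanov multicurve of the quotient tangle directly from the Heegaard diagram.
\end{abstract}

\section{Introduction}

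A link is \emph{thin} if its reduced Khovanov homology over $\F=\Z/2$ is supported in a single grading $\delta=q/2-h$. The branched double cover of a thin link is an L-space \cite{OS05a}, and one would like to know how much of the converse survives. The literal converse fails: $+1$-surgery on the right-handed trefoil is an L-space whose branch set, the $(3,5)$ torus knot, is not thin. On the other hand, the branch sets of all \emph{large} surgeries on this trefoil are thin. Watson studied this stable behaviour in \cite{Wat12} and turned it into an invariant in \cite{Wat17}. We recall that invariant before stating our results.

A strong inversion of a knot $K\subset S^3$ is an orientation-preserving involution $\tau$ of $S^3$ that preserves $K$ and reverses its orientation. The exterior of $K$ is then the double cover of a ball, branched along a 4-ended tangle $T_\tau$. We draw 4-ended tangles with two ends on the left and two on the right.

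\begin{notn}
The link $T(\infty)$ is obtained from a 4-ended tangle $T$ by joining the two left ends and joining the two right ends. For $n\in\Z$, the link $T(n)$ is obtained by adding $n$ half-twists to the right ends, and then joining the two top ends and the two bottom ends. We call $T$ \emph{cap-trivial} if $T(\infty)$ is the unknot.
\end{notn}

We always position $T_\tau$ so that the closure $T_\tau(\infty)$ corresponds to the meridional filling. Then $T_\tau$ is cap-trivial, and the branched double covers of the links $T_\tau(n)$ are the integer surgeries on $K$ \cite{Mon75}. Resolving a crossing gives maps $\Khr(T_\tau(n+1))\to\Khr(T_\tau(n))$, and Watson's invariant is their stable image:
\[
\varkappa(K,\tau)=\operatorname{im}\Big(\Khr(T_\tau(N))\to\Khr(T_\tau(-N))\Big),\qquad N\gg0 .
\]
It carries a relative $\delta$-grading, and we call it thin if it is supported in a single one.

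In this paper an \emph{L-space knot} is a knot with a non-trivial L-space surgery, of either sign. Watson conjectured that a non-trivial strongly invertible knot is an L-space knot if and only if $\varkappa(K,\tau)$ is thin \cite{Wat17}. Among the evidence were knots with lens space surgeries, where a two-bridge branch set forces thinness. Baker, Kegel and McCoy disproved the conjecture by finding two strongly invertible L-space knots, none of whose surgeries is the branched double cover of a thin link \cite{BKM25}. This leaves the question of where the conjectured equivalence does hold.

We answer it for $(1,1)$-knots, the knots that have a doubly pointed Heegaard diagram $(\Sigma,\alpha,\beta,z,w)$ of genus one. This class contains all torus knots, two-bridge knots and 1-bridge braids. The elliptic involution of $\Sigma$ that exchanges $z$ and $w$ extends to a strong inversion, which we call the \emph{strong inversion of the diagram}; see Construction~\ref{con:tangle}.

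\begin{thm}\label{thm:main}
Let $K$ be a non-trivial $(1,1)$-knot and let $\tau$ be the strong inversion of a genus one diagram of $K$. The following are equivalent.
\begin{enumerate}
\item $K$ is an L-space knot.
\item $\varkappa(K,\tau)$ is thin.
\item $T_\tau(n)$ is thin for all $n\gg0$, or for all $n\ll0$.
\item Some non-trivial surgery on $K$ is the branched double cover of a thin link.
\end{enumerate}
\end{thm}

Since 1-bridge braids are L-space knots \cite{GLV18}, every one of them has infinitely many surgeries with thin branch sets. In the other direction, the theorem shows that the two knots of \cite{BKM25} are not $(1,1)$-knots.

Theorem~\ref{thm:main} comes from a formula that is valid for all $(1,1)$-knots. One side of it involves the multicurve invariant $\Khr(T)$ of Kotelskiy--Watson--Zibrowius \cite{KWZ19}. For a cap-trivial tangle this multicurve has one \emph{rational} component, and its other components are \emph{special}. Each special component contributes a non-zero summand to $\varkappa$, in a single $\delta$-grading \cite{KWZ22}. The other side of the formula uses the flat geometry of the torus.

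\begin{defn}\label{def:level}
Call a genus one diagram \emph{reduced} if $\alpha$ and $\beta$ bound no bigon in $\Sigma\setminus\{z,w\}$. Give $\Sigma$ a flat metric. The angle from a fixed parallel line field to the tangent line of $\alpha$ lifts to a function $\theta_\alpha\colon\alpha\to\R$, because an essential simple closed curve on a flat torus has winding number zero. Choose $\theta_\beta$ in the same way. The \emph{level} of $x\in\alpha\cap\beta$ is
\[
\ell(x)=\big\lceil(\theta_\beta(x)-\theta_\alpha(x))/\pi\big\rceil .
\]
\end{defn}

This is the usual grading for Lagrangians in a flat torus \cite{Sei00}, and it is well defined up to an overall shift. It ignores both basepoints, so it is neither the Maslov nor the Alexander grading. Let $C$ be the complex generated by $\alpha\cap\beta$ whose differential counts all bigons, whichever basepoints they cover. Its differential changes the level by one. Write $r_j$ for its rank between levels $j+1$ and $j$.

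\begin{thm}\label{thm:count}
Let $\tau$ be the strong inversion of a reduced genus one diagram of $K$. After an overall shift of $\delta$, and possibly a change of its sign, the number of special components of $\Khr(T_\tau)$ that contribute to $\varkappa(K,\tau)$ in grading $\delta=j$ is $r_j$.
\end{thm}

\begin{cor}\label{cor:width}
Suppose that $K$ is non-trivial, and that the level function of the reduced diagram takes $L$ distinct values. Then:
\begin{enumerate}
\item $\Khr(T_\tau)$ has exactly $\frac12\big(\dim\HFK(K)-1\big)$ special components;
\item the support of $\varkappa(K,\tau)$ consists of exactly $L-1$ consecutive $\delta$-gradings;
\item for each $n\in\Z$, the support of $\Khr(T_\tau(n))$ consists of $L-1$ or $L$ consecutive $\delta$-gradings.
\end{enumerate}
\end{cor}

The tangle $T_\tau$ is made of a cup, a 4-braid and a cap, so its Bar-Natan complex is obtained by applying a sequence of gluing operators to a single object. We do not compute these operators in full. For a cap-trivial tangle, the information we need is carried by the resolutions with two through-strands, together with one normalizing constant. On those resolutions the operators reduce to the braid group action of Khovanov--Seidel \cite{KS02}, which is computed by intersecting arcs in a disc. Lifted to the double cover of the disc, these arcs are the Heegaard curves.

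Several of the ingredients are due to others. The through-strand part of the complex is the sutured Khovanov complex of Grigsby--Wehrli, who related it to sutured Floer homology by a spectral sequence \cite{GW10}. The appearance of the Khovanov--Seidel algebra in Khovanov's tangle theory, and its relation to the Floer theory of branched covers, are studied in \cite{CK14,AGW14,AGW15}. Greene--Lewallen--Vafaee \cite{GLV18} characterized the diagrams of $(1,1)$ L-space knots, and Proposition~\ref{prop:Lspace} is a version of their criterion in terms of levels. What we add is the comparison of levels with the components of the multicurve, including the location of the rational component (Proposition~\ref{prop:rational}).

The results have two limitations. We do not treat strong inversions of $(1,1)$-knots that do not come from a genus one diagram, although the equivalence of (1) and (4) in Theorem~\ref{thm:main} involves no choice of inversion. Also, we determine the number and the $\delta$-gradings of the special components, but not their lengths.

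\subsection{Organization}

Section~\ref{sec:background} collects what we need about Bar-Natan complexes of cap-trivial tangles and about the Khovanov--Seidel action. Section~\ref{sec:construction} builds the quotient tangle from a braid and computes the through-strand part of its complex. Section~\ref{sec:structure} locates the rational component, proves the results above and works out two examples. All coefficients are in $\F$.

\section{Background on Bar-Natan complexes and braid actions}\label{sec:background}

\subsection{4-ended tangles and the algebra $\cB$}

Write $\bullet$ for the tangle consisting of two horizontal arcs and $\circ$ for the tangle consisting of two vertical arcs. In Bar-Natan's cobordism category \cite{BN05}, these two objects span a full subcategory $\cB$. It is generated by the saddles $S\colon\bullet\to\circ$ and $S\colon\circ\to\bullet$ and by one endomorphism $D$ of each object, subject to $DS=SD=0$ \cite[Theorem 4.21]{KWZ19}. We have $\delta(S)=-\frac12$ and $\delta(D)=-1$, and differentials have $\delta$-degree $-1$.

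The element $H=S^2+D$ is central, and the morphism spaces are free over $\F[H]$. Modulo $H$, the endomorphisms of either object have basis $\{1,D\}$, with $S^2=D$. The morphisms from either object to the other have basis $\{S\}$.

After delooping, the cube of resolutions of a diagram of a 4-ended tangle $T$ is a complex $\cD(T)$ over $\cB$. We use \emph{unnormalized} gradings, in which the vertex $v$ of the cube is shifted by $h=q=|v|$. The usual normalization adds $n_+/2$ to $\delta$, where $n_+$ is the number of positive crossings.

\begin{notn}
For $m\ge0$ and $k\ge1$, define complexes
\begin{align*}
Q_m&=\big[\bullet\xra{S}\circ\xra{D}\circ\xra{S^2}\cdots\longrightarrow\circ\big],\\
Q_{-m}&=\big[\circ\longrightarrow\cdots\xra{S^2}\circ\xra{D}\circ\xra{S}\bullet\big],\\
Z_k&=\big[\bullet\xra{S}\circ\xra{D}\circ\xra{S^2}\cdots\xra{D}\circ\xra{S}\bullet\big].
\end{align*}
There are $m$ copies of $\circ$ in $Q_{\pm m}$ and $2k$ copies in $Z_k$, and the labels between them alternate. The generator $\bullet$ of $Q_{\pm m}$ has $\delta=0$. The first and last generators of $Z_k$ have $\delta=1$ and $\delta=0$. We write $X\langle s\rangle$ for $X$ with $\delta$ raised by $s$.
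\end{notn}

Up to a shift, $Q_m$ is the complex of $m$ horizontal half-twists, and this fixes our sign convention for twists. For a complex $X$ over $\cB$, put
\[
\cK_n(X)=\Hs\big(\Mor(Q_{-n},X)/H\big),\qquad
\cK_\infty(X)=\Hs\big(\Mor(\circ,X)/H\big).
\]
By \cite[Proposition 4.31]{KWZ19}, we have $\cK_n(\cD(T))\cong\Khr(T(n))$ for $n\in\Z\cup\{\infty\}$. In unnormalized gradings, the shift in this isomorphism does not depend on $T$.

The identity on common generators is a chain map $Q_{-n}\to Q_{-n-1}$ whose cone is homotopy equivalent to a shifted copy of $\circ$. It induces the $\delta$-preserving map
\[
f_n\colon\cK_{n+1}(X)\to\cK_n(X)
\]
used to define $\varkappa$. This map fits into an exact triangle with $\cK_\infty(X)$.

Write $\Cone_H(X)$ for the cone of $H\cdot\mathrm{id}_X$. Its two copies of $X$ lie in the same $\delta$-gradings. Since morphism spaces are free over $\F[H]$, we have $\cK_n(X)=\Hs\Mor(Q_{-n},\Cone_H(X))$, and similarly for $\cK_\infty$. So these groups and the maps $f_n$ depend only on the homotopy type of $\Cone_H(X)$.

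\subsection{Cap-trivial tangles}

The multicurve $\Khr(T)$ records the indecomposable summands of $\Cone_H(\cD(T))$. We use the following consequence of their classification.

\begin{thm}[{\cite[\S3]{KWZ22}; see \cite{KWZ26} for the classification}]\label{thm:geography}
If $T$ is cap-trivial, then
\[
\Cone_H(\cD(T))\simeq\Cone_H(Q_m)\langle\rho\rangle\ \oplus\ \bigoplus_{i}\Cone_H(Z_{k_i})\langle s_i\rangle
\]
for an integer $m$, finitely many integers $k_i\ge1$, and shifts $\rho$ and $s_i$.
\end{thm}

The first summand is the rational component and the others are the special components.

\begin{rmk}
A special component is usually drawn as two copies of $Z_k$ joined by arrows $D$ at the generators $\bullet$. This agrees with $\Cone_H(Z_k)$. Indeed, reverse every arrow of $Z_k$, keeping the labels $S$ and replacing the other labels by $1$. The result is a homotopy from $H$ to the map that is $D$ on $\bullet$ and zero on $\circ$.
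\end{rmk}

\begin{defn}
Let $\cS$ be the functor from $\cB$ to vector spaces that sends $\bullet$ to $\F$, sends $\circ$ to $0$, and kills $S$ and $D$. The \emph{through-strand polynomial} of a tangle diagram $T$ is
\[
P_T(t)=\sum_\delta \dim \Hs\big(\cS\cD(T)\big)_\delta\; t^\delta .
\]
\end{defn}

\begin{prop}\label{prop:captrivial}
In the notation of Theorem~\ref{thm:geography}, the following hold.
\begin{enumerate}
\item $P_T(t)=t^\rho+(1+t)\sum_i t^{s_i}$.
\item $\cK_\infty(\cD(T))$ is one-dimensional and lies in grading $\rho-\frac12$.
\item The support of $\cK_n(\cD(T))$ is the union of $\{s_i\}_i$ with $\{\rho-1\}$ if $m+n>0$, with $\{\rho\}$ if $m+n<0$, and with $\{\rho-1,\rho\}$ if $m+n=0$.
\item The stable image of the maps $f_n$ is $\bigoplus_i\F^{2k_i}\langle s_i\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\cS(H)=0$, the complex $\cS\Cone_H(X)$ is two copies of $\cS X$. The complexes $\cS Q_m$ and $\cS Z_k$ have zero differential. This gives (1).

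Now use the bases of the morphism spaces modulo $H$. The complex $\Mor(\circ,Z_k)/H$ is
\[
\langle S\rangle\to\langle 1,D\rangle\to\cdots\to\langle 1,D\rangle\to\langle S\rangle .
\]
The first map is $S\mapsto D$, the middle maps are $1\mapsto D$, and the last is $1\mapsto S$. So this complex is acyclic. The same computation for $Q_m$ leaves one generator, in grading $-\frac12$. This gives (2).

In $\Mor(\bullet,Z_k)/H$, the arrows between copies of $\circ$ act by zero and each saddle has rank one. The homology has a basis consisting of $D$ on the first generator, $S$ on each of the $2k-2$ inner copies of $\circ$, and $1$ on the last generator. All of these have $\delta=0$. As $\cK_\infty(Z_k)=0$, every $f_n$ is an isomorphism on $Z_k$. Hence $\cK_n(Z_k)=\F^{2k}\langle0\rangle$ for all $n$.

Twisting is invertible, so $\cK_n(Q_m)=\cK_0(Q_{m+n})$. The computation just made shows that $\cK_0(Q_p)$ has support $\{-1\}$ for $p>0$, support $\{0\}$ for $p<0$, and support $\{-1,0\}$ for $p=0$. This gives (3). It also shows that $\cK_N(Q_m)\to\cK_{-N}(Q_m)$ vanishes for $N>|m|$, for grading reasons. This gives (4).
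\end{proof}

By (1), the gradings $s_i$ are determined by $P_T$ together with $\rho$. The polynomial alone does not suffice, as Example~\ref{ex:eight} will show.

\subsection{The Khovanov--Seidel action}\label{sec:KS}

The \emph{zigzag category} has objects $P_1,P_2,P_3$. Its morphisms have a basis consisting of the identities, arrows $P_i\to P_{i\pm1}$ of internal degree $\frac12$, and loops $X_i\colon P_i\to P_i$ of internal degree $1$. Each composite $P_i\to P_{i\pm1}\to P_i$ equals $X_i$. All other composites of basis elements of positive degree vanish. The braid group $B_4$ acts on the homotopy category of bounded complexes, with $\sigma_i$ acting by the cone of evaluation,
\[
R_i(M)=\big[\Hom(P_i,M)\otimes P_i\to M\big].
\]
We write $R_\sigma$ for the functor of a braid $\sigma$. (In \cite{KS02} the arrows have degrees $0$ and $1$. The two conventions differ by shifts of the $P_i$, and give the same gradings on $\Mor(P_1,R_\sigma P_1)$.)

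Let $\disc\subset\mathbb{C}$ be a round disc centred at $0$ that contains $\Delta=\{1,2,3,4\}$ in its interior, and let $a_i=[i,i+1]$. The generator $\sigma_i$ acts on $(\disc,\Delta)$ by the half-twist along $a_i$. An \emph{arc} is an embedded path that meets $\Delta$ exactly in its two endpoints. Two transverse arcs are in \emph{minimal position} if no complementary region is a bigon with no point of $\Delta$ in its interior and at most one corner in $\Delta$.

The bundle of tangent lines over $\disc\setminus\Delta$ has a $\Z^2$-cover with the following monodromy. It is $(1,0)$ along a positively oriented fibre, and $(-2,1)$ along a loop of parallel lines over a small positive circle around a point of $\Delta$. A \emph{bigrading} of an arc is a lift of its tangent lines to this cover. Braids act on bigraded arcs through the lifts that are trivial over $\partial\disc$.

Suppose that bigraded arcs $a$ and $b$ meet transversely at $x$, possibly at a common endpoint. Move clockwise along a small circle around $x$, from $a$ until first meeting $b$, and carry the radial line along. Lift this path of lines, starting at the bigrading of $a$. The deck transformation that takes its end to the bigrading of $b$ is the \emph{local index} $(\mu_1(x),\mu_2(x))$.

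\begin{thm}[{\cite[\S3d and Proposition 4.9]{KS02}}]\label{thm:KS}
Give $a=a_1$ a bigrading. Let $b$ be a bigraded arc that is isotopic to $\sigma(a)$ and in minimal position with $a$. Then the Poincar\'e polynomial of $\Hs\Mor(P_1,R_\sigma P_1)$ is
\[
\sum_{x\in a\cap b\cap\Delta}q_1^{\mu_1(x)}q_2^{\mu_2(x)}
\;+\;(1+q_1^{-1}q_2)\sum_{x\in(a\cap b)\setminus\Delta}q_1^{\mu_1(x)}q_2^{\mu_2(x)},
\]
where $q_1$ records the cohomological degree and $q_2$ the internal degree.
\end{thm}

Khovanov and Seidel work over $\Z$ and show that these groups are free, so the formula holds over $\F$.

\section{Construction of the tangle and its through-strand complex}\label{sec:construction}

\subsection{On tangles}

Let $\Sigma$ be the compact genus one curve $y^2=p(x)$, where $p(x)=\prod_{i=1}^4(x-i)$. Let $z$ and $w$ be its two points over $x=\infty$, and let $\iota(x,y)=(x,-y)$. Write $\Sigma_0\subset\Sigma$ for the preimage of $\disc$ and $\alpha_i$ for the preimage of $a_i$. The half-twist along $a_i$ lifts to the Dehn twist along $\alpha_i$. These three Dehn twists generate the pure mapping class group of $(\Sigma,z,w)$, which acts transitively on non-separating simple closed curves \cite{FM12}.

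\begin{con}\label{con:tangle}
By these facts, any genus one diagram of a knot $K\subset S^3$ can be written, after an isotopy in the complement of the basepoints, as $(\Sigma,\alpha,\beta,z,w)$ with the following description. The curve $\alpha$ is the preimage of $a=a_1$, and $\beta$ is the preimage of an arc $b$ isotopic to $\sigma(a)$, for some $\sigma\in B_4$. We take $a$ and $b$ in minimal position and fix a word for $\sigma$.

Let $e_i$ be the crossingless tangle with two left ends and four right ends that has two through-strands and a cup joining the right ends $i$ and $i+1$. Let $\bar e_i$ be its left-right reflection. Composing from left to right, set
\[
T_\sigma=e_1\cdot\sigma\cdot\bar e_1 .
\]
The letters of $\sigma$ are drawn in the order in which they act. We draw $\sigma_i$ as the crossing whose complex is the saddle $[\bar e_i\cdot e_i\to\mathrm{id}]$.

Cut $T_\sigma$ along a disc just before the final cap. We can identify this disc with $\disc$ so that the cap is parallel to $a$ and the cup is parallel to $b$. A neighbourhood of either half-disc of parallelism lifts to a 2-handle. So the branched double cover of $T_\sigma$ is $\Sigma_0\times[0,1]$ with 2-handles attached along $\alpha$ on one side and along $\beta$ on the other. This is the exterior of $K$, and the components of $\partial\Sigma_0$ are meridians.

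The link $T_\sigma(\infty)$ is the plat closure of $\sigma$. Its branched double cover is the meridional filling $S^3$, so this two-bridge link is the unknot. The deck transformation is a strong inversion $\tau$ of $K$ that extends $\iota$, and $T_\tau=T_\sigma$. This is the strong inversion of the diagram.
\end{con}

Depending on orientation conventions, the construction produces $K$ or its mirror. Mirroring reverses the sign of $\delta$, so this does not affect any statement in the introduction.

\begin{lem}\label{lem:reduced}
The diagram in Construction~\ref{con:tangle} is reduced.
\end{lem}

\begin{proof}
Otherwise there is an innermost bigon $E\subset\Sigma\setminus\{z,w\}$, whose interior is a component of $\Sigma\setminus(\alpha\cup\beta)$. The involution $\iota$ acts on each of $\alpha$ and $\beta$ as a reflection.

Suppose that a side of $E$ has a fixed point in its interior. Then $\iota$ preserves that side and exchanges the corners of $E$. It therefore preserves the other side too, and acts on $\partial E$ as a reflection. Since $\iota$ preserves the orientation of $\Sigma$, it exchanges the two components of $\Sigma\setminus\partial E$. This is impossible, as only one of them is a disc.

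So each side of $E$ projects injectively to $\disc$, and $\iota(E)\neq E$. Hence $E$ projects to a complementary bigon of $a\cup b$ with no point of $\Delta$ in its interior. Since $\alpha\cdot\beta=\pm1$, the arcs share exactly one endpoint, so at most one corner lies in $\Delta$. This contradicts minimal position.
\end{proof}

A pair of non-isotopic simple closed curves without bigons is determined up to ambient isotopy by the two isotopy classes. So every reduced diagram arises from Construction~\ref{con:tangle}.

\subsection{On complexes}

We use Bar-Natan's category of dotted cobordisms, in which two dots on one component give zero \cite[\S11.2]{BN05}. For crossingless tangles $x$ and $x'$ with the same ends, $\Hom(x,x')$ has a basis consisting of unions of discs. There is one disc for each circle of $x\cup x'$, and each disc carries at most one dot.

\begin{defn}
For $n\in\{2,4\}$, consider the additive category of crossingless tangles with two left ends and $n$ right ends. Let $\cQ_n$ be its quotient by the ideal generated by
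\begin{itemize}
\item dots on the sheets that meet a left end, and
\item identity morphisms of tangles in which the two left ends are joined.
\end{itemize}
\end{defn}

Gluing a tangle or a cobordism on the right preserves this ideal. Tangles therefore act on complexes over these quotients.

\begin{lem}\label{lem:zigzag}
The category $\cQ_2$ is equivalent to graded vector spaces, with $\bullet$ corresponding to $\F$, and the resulting functor on $\cB$ is $\cS$. The category $\cQ_4$ is the additive closure of the zigzag category, with $e_i$ corresponding to $P_i$. The quantum degree is $-2$ times the internal degree.
\end{lem}

\begin{proof}
By delooping, $\cQ_2$ is generated by $\bullet$, and $\cQ_4$ is generated by $e_1,e_2,e_3$.

Suppose that the two left ends lie on different circles of $x\cup x'$. We claim that the ideal meets $\Hom(x,x')$ in the span of the basis elements that have a dot on one of those two discs. This span clearly lies in the ideal, and it contains every multiple of a dot at a left end. If a cobordism factors through a tangle that joins the left ends, then both circles lie on one of its components. Neck-cutting writes a connected surface as a sum of unions of discs, each term having at most one undotted disc. This proves the claim.

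The claim gives
\[
\Hom(\bullet,\bullet)=\F,\qquad \Hom(e_i,e_i)=\langle 1,X_i\rangle,\qquad \Hom(e_i,e_{i\pm1})=\langle\text{saddle}\rangle
\]
in the quotients, where $X_i$ is a dot on the cup. The union $e_1\cup e_3$ is a single circle. Its disc is a composite of two saddles through a tangle that joins the left ends. So there are no non-zero morphisms between $e_1$ and $e_3$.

The composite $e_i\to e_{i\pm1}\to e_i$ is a tube between the cup and a through-strand. By neck-cutting it equals $X_i$. The remaining composites vanish for degree reasons, as does the image of $D\colon\bullet\to\bullet$ in $\cQ_2$.
\end{proof}

\begin{prop}\label{prop:operator}
There is an isomorphism $\Hs(\cS\cD(T_\sigma))\cong\Hs\Mor(P_1,R_\sigma P_1)$. A class of cohomological degree $d_1$ and internal degree $d_2$ corresponds to a class with
\[
\delta=c-d_1-d_2,
\]
where $c$ depends only on the numbers of positive and negative letters in the word $\sigma$.
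\end{prop}

\begin{proof}
Up to a shift, gluing $e_i$ is left adjoint to gluing $\bar e_i$. The unit is the birth of a circle and the counit is the saddle $\bar e_i\cdot e_i\to\mathrm{id}$. This adjunction descends to $\cQ_2$ and $\cQ_4$. Since $\cQ_2$ is the category of vector spaces, we get natural isomorphisms
\[
x\cdot\bar e_i\cong\Hom(e_i,x)\otimes\bullet,\qquad x\cdot\bar e_i\cdot e_i\cong\Hom(e_i,x)\otimes e_i
\]
up to a fixed shift, and the saddle becomes evaluation.

Thus gluing the crossing $\sigma_i$ acts on complexes over $\cQ_4$ as $R_i$, up to a shift independent of $i$. By invariance under the second Reidemeister move, the opposite crossing acts as $R_i^{-1}$, again up to a shift independent of $i$. So $e_1\cdot\sigma$ is a shift of $R_\sigma P_1$, and gluing $\bar e_1$ applies $\Hom(P_1,-)$. Finally, $h=d_1$ and $q=-2d_2$ up to these shifts.
\end{proof}

\subsection{On gradings}

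The holomorphic form $\omega=dx/y$ has no zeros on $\Sigma$, so it defines a flat metric. We measure the angle of the line spanned by a tangent vector $v$ by $\theta(v)=\arg\omega(v)\in\R/\pi\Z$. This function is invariant under $\iota$. It therefore descends to the tangent lines over $\disc\setminus\Delta$, where
\begin{equation}\label{eq:angle}
\theta(v)=\arg dx(v)-\tfrac12\arg p(x).
\end{equation}

By \eqref{eq:angle}, $\theta/\pi$ increases by $1$ along a fibre. It decreases by $1$ along a loop of parallel lines around a point of $\Delta$. These numbers are the sums of the coordinates of $(1,0)$ and of $(-2,1)$. So adding the two coordinates turns the $\Z^2$-cover of Section~\ref{sec:KS} into the cover on which $\theta$ is real-valued.

In particular, the bigradings of $a$ and $b\simeq\sigma(a)$ give real-valued angle functions on these arcs. Their pullbacks extend continuously over the branch points, and give functions $\theta_\alpha$ and $\theta_\beta$ as in Definition~\ref{def:level}. From now on we define levels using these functions.

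\begin{prop}\label{prop:polynomial}
With $c$ as in Proposition~\ref{prop:operator},
\[
P_{T_\sigma}(t)=\sum_{x\in\alpha\cap\beta}t^{\,c-\ell(x)} .
\]
\end{prop}

\begin{proof}
Let $x\in\alpha\cap\beta$ lie over $\bar x\in a\cap b$. Lift to $\Sigma$ the small clockwise path that defines the local index at $\bar x$. The lift runs clockwise around $x$ from $\alpha$ to $\beta$, and the radial line turns through an angle $\gamma\in(0,\pi)$. This is also true when $\bar x\in\Delta$, because the angle downstairs then lies in $(0,2\pi)$ and is halved upstairs. By the definition of the local index,
\[
\theta_\beta(x)=\theta_\alpha(x)-\gamma+\pi\big(\mu_1(\bar x)+\mu_2(\bar x)\big).
\]
Hence $\ell(x)=\mu_1(\bar x)+\mu_2(\bar x)$.

By Proposition~\ref{prop:operator}, we obtain $t^{-c}P_{T_\sigma}(t)$ by setting $q_1=q_2=t^{-1}$ in Theorem~\ref{thm:KS}. The factor $1+q_1^{-1}q_2$ becomes $2$. So each $\bar x$ is counted once for each of its preimages.
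\end{proof}

\section{Structural properties}\label{sec:structure}

\subsection{Levels and the knot Floer complex}

Since $\alpha\cdot\beta=\pm1$, the points of $\alpha\cap\beta$ correspond bijectively to the intersection points of one lift $\tilde\alpha$ with one lift $\tilde\beta$ in the plane. The complex $\CFK(K)$ is freely generated by these points over $\F[U,V]$. Its differential counts the bigons between $\tilde\alpha$ and $\tilde\beta$ that have convex corners, with weight $U^{n_w}V^{n_z}$ \cite{OS04,GMM05}. Two generators are joined by at most one bigon, because its boundary is determined by its corners.

For a reduced diagram the differential vanishes modulo $(U,V)$, so $|\alpha\cap\beta|=\dim\HFK(K)$. Setting $U=V=1$ gives the complex $C$ of the introduction. It is the Floer complex of $\alpha$ and $\beta$ in the closed torus.

\begin{lem}\label{lem:levels}\leavevmode
\begin{enumerate}
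\item With a suitable orientation convention, the differential of $\CFK(K)$ lowers the level by one.
\item The levels form an interval of integers, and $r_j\neq0$ exactly when $j$ and $j+1$ both lie in this interval.
\item The homology of $C$ is one-dimensional. Its level $\ell_*$ is unchanged by isotopies of $(\beta,\theta_\beta)$ in the closed torus.
\end{enumerate}
\end{lem}

\begin{proof}
Take a bigon whose counterclockwise boundary runs along $\tilde\alpha$ from $x$ to $x'$ and returns along $\tilde\beta$. Let $\epsilon,\epsilon'\in(0,\pi)$ be its exterior angles at $x$ and $x'$, and put $\phi=\theta_\beta-\theta_\alpha$. Then $\phi(x')=k\pi+\epsilon'$ for some integer $k$. The total turning of the boundary is $2\pi$, so
\[
\phi(x)-\phi(x')+\epsilon+\epsilon'=2\pi .
\]
Thus $\phi(x)=(k+2)\pi-\epsilon$, and $\ell(x)=k+2=\ell(x')+1$. This proves (1).

Order the generators along $\tilde\beta$. The arc of $\tilde\beta$ between two consecutive generators lies on one side of $\tilde\alpha$. Together with a segment of $\tilde\alpha$, it bounds an embedded bigon with convex corners. So consecutive generators are joined by a non-zero term of the differential of $C$. In particular their levels differ by one, and (2) follows.

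Statement (3) is the isotopy invariance of graded Floer homology. An isotopy creates or cancels pairs of generators joined by a small bigon, and preserves the levels of the others. In the closed torus, $\beta$ can be isotoped to meet $\alpha$ once.
\end{proof}

\subsection{The rational component}

By Proposition~\ref{prop:captrivial}, the shift $\rho$ is determined by the closure $T_\sigma(\infty)$. We use this to compare it with $\ell_*$.

\begin{prop}\label{prop:rational}
For the tangle $T_\sigma$, we have $\rho=c-\ell_*$.
\end{prop}

\begin{proof}
Let $\sigma'$ be the word obtained from $\sigma$ by replacing each $\sigma_3^{\pm1}$ with $\sigma_1^{\pm1}$, and let $\beta'$ be the corresponding curve. We show that $c$, $\ell_*$ and $\rho$ are the same for $\sigma$ and $\sigma'$, and then check the equality for $\sigma'$.

\emph{The constant $c$.} It is unchanged, by Proposition~\ref{prop:operator}.

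\emph{The level $\ell_*$.} The pair $(\beta,\theta_\beta)$ is obtained from $(\alpha,\theta_\alpha)$ by a sequence of Dehn twists along the $\alpha_i$. Each twist acts on real-valued angles by the lift that is trivial outside a neighbourhood of $\alpha_i$. In the closed torus, $\alpha_1$ and $\alpha_3$ are isotopic. Hence the two Dehn twists are isotopic, together with these lifts. So $(\beta,\theta_\beta)$ and $(\beta',\theta_{\beta'})$ are isotopic in the closed torus, and $\ell_*$ is unchanged. In particular $\alpha\cdot\beta'=\pm1$, so $T_{\sigma'}$ is also cap-trivial.

\emph{The shift $\rho$.} The plats $T_\sigma(\infty)$ and $T_{\sigma'}(\infty)$ are diagrams of the unknot. The unnormalized reduced homology of such a diagram lies in grading $-n_+/2$. By Proposition~\ref{prop:captrivial}(2), it suffices to show that the two plats have the same $n_+$.

Orient a plat. Between any two consecutive crossings, two strands point to the left and two point to the right. This gives a partition of $\{1,2,3,4\}$ into two pairs. Orientations up to overall reversal correspond to the sequences of partitions with the following two properties. Consecutive terms are related by the transposition of the letter between them, and neither the first nor the last term is $12|34$.

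The transpositions $(12)$ and $(34)$ act in the same way on the three partitions. So the two plats have the same sequence. The sign of a crossing is determined by the exponent of its letter and by whether its two strands point the same way. Strands $1$ and $2$ point the same way if and only if strands $3$ and $4$ do. Hence corresponding crossings have the same sign, and $\rho$ is unchanged.

\emph{The word $\sigma'$.} It involves only $\sigma_1$ and $\sigma_2$. So, up to isotopy in $\Sigma\setminus\{z,w\}$, both $\alpha$ and $\beta'$ lie in a neighbourhood of $\alpha_1\cup\alpha_2$. This is a once-punctured torus containing neither basepoint. On such a surface, simple closed curves with algebraic intersection $\pm1$ can be isotoped to meet once. By Lemma~\ref{lem:reduced}, the diagram of $\sigma'$ therefore has a single generator, whose level is $\ell_*$. Proposition~\ref{prop:polynomial} gives $P_{T_{\sigma'}}(t)=t^{c-\ell_*}$, and Proposition~\ref{prop:captrivial}(1) forces $\rho=c-\ell_*$.
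\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The complex $C$ is the direct sum of its homology and of $r_j$ acyclic pairs in levels $j+1$ and $j$, for each $j$. By Proposition~\ref{prop:polynomial},
\[
P_{T_\sigma}(t)=t^{c-\ell_*}+(1+t)\sum_j r_j\,t^{c-j-1}.
\]
Compare this with Proposition~\ref{prop:captrivial}(1). The first terms agree by Proposition~\ref{prop:rational}, so
\begin{equation}\label{eq:count}
\sum_i t^{s_i}=\sum_j r_j\,t^{c-j-1}.
\end{equation}
By Proposition~\ref{prop:captrivial}(4), the $i$th special component contributes to $\varkappa$ in grading $s_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
Part (1) holds because $\dim\HFK(K)=\dim C=1+2\sum_j r_j$. Part (2) follows from \eqref{eq:count} and Lemma~\ref{lem:levels}(2).

A diagram with one generator presents the unknot. So our diagram has at least two generators, and $L\ge2$. Write the set of the $s_i$ as $\{s,s+1,\dots,s+L-2\}$. The exponents of $P_{T_\sigma}$ are then $s,\dots,s+L-1$, and $\rho$ is one of them. So at most one of $\rho-1$ and $\rho$ lies outside the set of the $s_i$, and if one does, it is adjacent to that set. Part (3) now follows from Proposition~\ref{prop:captrivial}(3).
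\end{proof}

\subsection{L-space knots}

We use the following standard facts about $\CFK(K)$ \cite{OS04,OS05b}. Let $M$ denote its homology.
\begin{itemize}
\item The complex of the mirror of $K$ is the dual complex.
\item The localizations $U^{-1}M$ and $V^{-1}M$ are free of rank one.
\item For $N\gg0$, the groups $\mathrm{HF}^-(S^3_N(K),\mathfrak s)$ are isomorphic to Alexander-graded pieces of $M$, as modules over $\F[UV]$.
\item If $K$ is an L-space knot, then $\CFK(K)$ is homotopy equivalent to a staircase or its dual. The differential of such a complex vanishes modulo $(U,V)$, and it vanishes on all elements of one Maslov parity.
\end{itemize}

\begin{prop}[compare \cite{GLV18}]\label{prop:Lspace}
A non-trivial $(1,1)$-knot is an L-space knot if and only if $L=2$.
\end{prop}

\begin{proof}
Suppose that $K$ is an L-space knot. The differential of the reduced diagram vanishes modulo $(U,V)$. So the homotopy equivalence with a staircase or its dual is an isomorphism, and the differential vanishes on all generators of one Maslov parity.

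Consecutive generators along $\tilde\beta$ are joined by a term of the differential. They therefore have opposite Maslov parities and levels of opposite parity. So the two parities agree up to a constant. If $L\ge3$, then Lemma~\ref{lem:levels}(2) gives non-zero differentials out of two consecutive levels, which is a contradiction. Hence $L=2$.

Conversely, suppose that $L=2$. Then $\CFK(K)$ is a two-term complex $F_1\to F_0$ of free modules. Its homology has rank one. After passing to the mirror if necessary, we may assume that this rank lies in the cokernel. The kernel is then a torsion submodule of $F_1$, so it is zero, and
\[
0\to F_1\to F_0\to M\to0
\]
is exact.

Regard $\F$ as the module $\F[U,V]/(U,V)$. Since $\Hom(\F,F_0)=0$ and $\mathrm{Ext}^1(\F,F_1)=0$, we have $\Hom(\F,M)=0$. Every torsion element of $M$ is killed by a power of $U$ and by a power of $V$, because both localizations are free. So a non-zero torsion submodule would contain a copy of $\F$. Hence $M$ is torsion-free, and large surgeries are L-spaces.
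\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:Lspace} and Corollary~\ref{cor:width}(2), both (1) and (2) are equivalent to $L=2$.

Suppose that $L=2$. Then all the $s_i$ are equal to one number $s$, and $\rho\in\{s,s+1\}$. We apply Proposition~\ref{prop:captrivial}(3). If $\rho=s+1$, then $T_\tau(n)$ is thin for all $n>-m$. If $\rho=s$, then it is thin for all $n<-m$. This gives (3).

The branched double cover of $T_\tau(n)$ is an integer surgery on $K$, so (3) implies (4). Finally, the branched double cover of a thin link is an L-space \cite{OS05a}, so (4) implies (1).
\end{proof}

\subsection{Two examples}

\begin{ex}
A reduced diagram of the trefoil has three generators in two levels. So there is one special component, and $\varkappa$ is thin. By Proposition~\ref{prop:captrivial}(3), the links $T_\tau(n)$ are thin on one side of $n=-m$ and occupy two $\delta$-gradings otherwise. The $(3,5)$ torus knot from the introduction is of the second kind.
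\end{ex}

\begin{ex}\label{ex:eight}
A reduced diagram of the figure-eight knot has five generators. A lift of $\iota$ preserves $\tilde\alpha$ and $\tilde\beta$, reverses their directions, and preserves levels. So the sequence of levels along $\tilde\beta$ is a palindrome with steps $\pm1$. The knot is not an L-space knot, so $L\geq3$. Up to shift and sign, the sequence is therefore $2,1,0,1,2$, and the through-strand polynomial is
\[
1+2t+2t^2\;=\;t^2+(1+t)(1+t)\;=\;1+(1+t)\cdot2t .
\]
Both expressions have the form of Proposition~\ref{prop:captrivial}(1), and the second would make $\varkappa$ thin. Lemma~\ref{lem:levels} gives $r_0=r_1=1$, so Proposition~\ref{prop:rational} selects the first. Thus $\varkappa$ occupies two $\delta$-gradings, and the links $T_\tau(n)$ occupy two or three. This agrees with Watson's computations \cite{Wat12,Wat17}.
\end{ex}

\end{document}
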